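\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{claim}[defn]{Claim}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{obs}[defn]{Observation}
\newtheorem{conv}[defn]{Convention}
\newtheorem{disc}[defn]{Discussion}
\newtheorem{rmk}[defn]{Remark}
\newtheorem*{thm-m}{Main Theorem}
\newtheorem{thm-lit}{Theorem}
\renewcommand{\thethm-lit}{\Alph{thm-lit}}

\newcommand{\de}{\mathcal{D}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\eff}{\mathcal{F}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\mct}{\mathcal{T}}
\newcommand{\tlf}{\trianglelefteq}
\newcommand{\tlfn}{\triangleleft}
\newcommand{\vp}{\varphi}
\newcommand{\trg}{T_{\mathbf{rg}}}
\newcommand{\sol}{\operatorname{Sol}}
\newcommand{\tp}{\operatorname{tp}}
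\newcommand{\br}{\vspace{2mm}}

\title[Infinitely many classes, by tossing coins]{A probabilistic proof that Keisler's order\\ has infinitely many classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof, in ZFC, of the theorem of Malliaris and Shelah that Keisler's order contains an infinite strictly descending chain of simple rank one theories with trivial forking. Our ultrafilters consist of sets of positive measure for an ultralimit of finite counting measures. Types are realized by tossing coins and deleting one face from each forbidden configuration, and they are omitted by a union bound. The only ultrafilter construction we quote is Kunen's construction of good ultrafilters.
\end{abstract}

\maketitle

Keisler's order \cite{keisler} places one theory below another when every regular ultrafilter which gives saturated ultrapowers for the second also does so for the first. For decades the order was expected to be finite. Malliaris and Shelah \cite{MS1050} showed that it is not, and the purpose of this paper is to give a short proof of their result.

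\begin{thm-m}[Theorem \ref{t:seq} below, in ZFC]
Keisler's order contains an infinite strictly descending chain of simple unstable theories of rank one with trivial forking, all strictly between the random graph and the maximum class.
\end{thm-m}

The original proof rests on separation of variables \cite{MS999}, which moves the problem to a Boolean algebra, and on the perfect ultrafilters of \cite{MS1030}. To these it adds a coloring theorem and a long construction of multiplicative refinements. Two later proofs yield stronger results. Ulrich \cite{ulrich} obtains sharper dividing lines using Boolean-valued models and iterated forcing. Malliaris and Shelah \cite{MS1167} obtain continuum many classes by building a Boolean algebra and an ultrafilter together under a chain condition. We use none of these tools. In their place we put one finitely additive measure on the index set, given by a formula.

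The theories come from Hrushovski's generic hypergraphs \cite{hrushovski}. As in \cite{MS1050}, $T_{k+1,k}$ denotes the theory of the generic $(k+1)$-uniform hypergraph with no complete subhypergraph on $k+2$ vertices. It is convenient to put all large arities on a single set of vertices.

\begin{defn} \label{d:theory}
The \emph{faces} of a finite set $w$ are its subsets of size $|w|-1$, and $\partial w$ is the set of faces. For $r \geq 2$ let $L_r = \{R_k : k \geq r\}$, where $R_k$ is $(k+1)$-ary. A \emph{hypergraph} is an $L_r$-structure whose relations are symmetric and hold only of distinct elements. We identify it with a family of finite sets of size $>r$, its \emph{edges}. A \emph{clique} is a nonempty finite set all of whose faces are edges. Let $T_{\geq r}$ be the model completion of the theory of clique-free hypergraphs.
\end{defn}

\begin{disc}
\emph{Suppose we wish to add a random vertex $x$ to a clique-free hypergraph on $\aleph_\ell$. Toss a coin for each finite set $v$ to decide whether $v \cup \{x\}$ is an edge. This may create cliques $w \cup \{x\}$, which we destroy by detaching $x$ from one designated face of $w$. When $r > \ell$, the faces can be designated so that each serves only finitely many $w$. Then every consistent finite requirement on $x$ is met with positive probability, and this gives saturation. When $r < \ell$, pigeonholing produces a large finite set of parameters on which a proposed $x$ meets its requirements with probability bounded below. If the edges among the parameters are themselves random, counting shows this to be impossible.}
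\end{disc}

Several ideas are taken from \cite{MS1050}: the use of these hypergraphs on the cardinals $\aleph_\ell$, the relevance of the Kuratowski--Sierpi\'nski theorem, and the shape of the omitted type. Resolving collisions of parameters by passing to a least index goes back to \cite{MS1009}, and working modulo a filter whose quotient has small antichains to \cite{MS999}. The measure is Loeb's \cite{loeb}, and Lemma \ref{l:compact} expresses the saturation of a randomization in the sense of Keisler \cite{keisler-r}. The coins are Hausdorff's independent family \cite{hausdorff}, spent one stage at a time as in Kunen \cite{kunen}. Deletion and the union bound are standard in probabilistic combinatorics \cite{AS}; for related restrictions on measures in these hypergraphs, see \cite{BJM}. What appears to be new is the use of a measure to build the separating ultrafilters, and the resulting arguments of \S\ref{s:sat} and \S\ref{s:nonsat}.

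\setcounter{tocdepth}{1}
\tableofcontents

\section{Preparation} \label{s:prep}

An ultrafilter on a set $I$ of infinite size $\lambda$ is \emph{regular} if it contains sets $Z_\alpha$, $\alpha < \lambda$, such that each $i \in I$ lies in only finitely many of them. We need two classical theorems on ultraproducts.

\begin{thm-lit}[Keisler {\cite[Corollary 2.1a]{keisler}}] \label{t:keisler}
Let $\de$ be a regular ultrafilter on $I$, $|I| = \lambda$, and let $M \equiv N$ in a countable language. Then $M^I/\de$ is $\lambda^+$-saturated if and only if $N^I/\de$ is.
\end{thm-lit}

When these ultrapowers are $\lambda^+$-saturated, $\de$ is called \emph{good for} the theory of $M$. For complete countable theories, $T_1 \tlf T_2$ means that every regular ultrafilter good for $T_2$ is good for $T_1$. We write $\tlfn$ for the strict order.

\begin{thm-lit}[Keisler, Kunen \cite{kunen}; see {\cite[6.1.4 and 6.1.8]{CK}}] \label{t:kunen}
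On every infinite cardinal $\lambda$ there is an ultrafilter $\uu$ such that every ultraproduct $\prod_{t<\lambda} N_t/\uu$ of structures in a countable language is $\lambda^+$-saturated.
\end{thm-lit}

Next we describe $T_{\geq r}$. Let $B$ be a finite set of vertices in a clique-free hypergraph. The \emph{link} over $B$ of a vertex $c \notin B$ is the family of those $v \subseteq B$ for which $v \cup \{c\}$ is an edge. A family $S$ of subsets of $B$, each of size at least $r$, is \emph{admissible} if no edge $w$ has $\partial w \subseteq S$. Adding a new vertex with link $S$, and no other new edges, preserves clique-freeness exactly when $S$ is admissible. The axioms of $T_{\geq r}$ say that there are no cliques and that
\begin{equation} \label{e:ext}
\mbox{every admissible family over a finite set $B$ is the link of some $c \notin B$.}
\end{equation}
These axioms are first order, since only finitely many $R_k$ can hold on a set of a given finite size. Adding vertices one at a time produces a model. By the usual back-and-forth argument, $T_{\geq r}$ is complete and $\aleph_0$-categorical, it eliminates quantifiers, and every clique-free hypergraph of size $\leq \lambda$ embeds in each of its $\lambda^+$-saturated models. The same axioms for the single relation $R_k$ give $T_{k+1,k}$.

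\begin{claim} \label{c:reduct}
If $k \geq r \geq 2$ then $\trg \tlf T_{k+1,k} \tlf T_{\geq k} \tlf T_{\geq r}$, where $\trg$ is the theory of the random graph. All these theories are unstable.
\end{claim}

\begin{proof}
By (\ref{e:ext}), $T_{k+1,k}$ is a reduct of $T_{\geq k}$, which is a reduct of $T_{\geq r}$. In $M \models T_{k+1,k}$ fix a set $d$ of $k-1$ vertices, and join $x,y \in M \setminus d$ when $d \cup \{x,y\}$ is an edge. A family of sets all containing $d$ is admissible, because the faces of a set have no common point. So this defines a random graph. Finally, passing to a reduct or to a definable structure commutes with ultrapowers and preserves saturation.
\end{proof}

The next claim is due to Hrushovski \cite{hrushovski} for a single arity, and the usual argument handles all arities at once.

\begin{claim} \label{c:simple}
$T_{\geq r}$ is simple of rank one, with trivial forking: for $A \subseteq B$, the type $\tp(\bar{b}/B)$ forks over $A$ if and only if some coordinate of $\bar{b}$ lies in $B \setminus A$.
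\end{claim}

\begin{proof}
We first prove the equivalence for dividing. By (\ref{e:ext}) algebraic closure is trivial, so $x=b$ divides over $A$ whenever $b \notin A$. For the converse we may discard the coordinates lying in $A$ and assume $\bar{b} \cap B = \emptyset$. Let $\langle B_n : n<\omega \rangle$ be $A$-indiscernible with $B_0 = B$. By indiscernibility, the $B_n$ are pairwise disjoint outside a common part $B_* \supseteq A$, which occupies the same positions in each. Adjoin new vertices $\bar{x}$ to $\bigcup_n B_n$, making each $\bar{x}B_n$ a copy of $\bar{b}B$ and adding no other edges.

A clique in this hypergraph could lie neither in $\bigcup_n B_n$ nor in a single $\bar{x}B_n$. It would therefore contain some $x \in \bar{x}$, $y \in B_n \setminus B_*$ and $z \in B_{n'} \setminus B_*$ with $n \neq n'$. As cliques have at least four vertices, one of its faces would contain $x,y,z$, but no edge does. So there is no clique, and by quantifier elimination the copies of $\tp(\bar{b}/B)$ over the $B_n$ are jointly consistent.

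In particular no type $\tp(\bar{b}/B)$ divides over the finite set $\bar{b} \cap B$. Hence the theory is simple and forking equals dividing \cite[\S 7.2]{TZ}. A forking extension of a $1$-type is algebraic, so the rank is one.
\end{proof}

\section{Two combinatorial properties} \label{s:comb}

The cardinals $\aleph_\ell$ enter only through the two lemmas of this section. Both are classical. The first is one half of the Kuratowski--Sierpi\'nski theorem (see \cite[\S 45]{EHMR}), and the second is a standard polarized partition relation.

\begin{lemma} \label{l:face}
If $|K| \leq \aleph_\ell$, there is a finite-to-one map $w \mapsto w^- \in \partial w$ defined on the finite subsets of $K$ of size at least $\ell+2$.
\end{lemma}

\begin{proof}
We use induction on $\ell$, and may take $K = \omega_\ell$. For $\ell=0$ let $w^- = w \setminus \{\min w\}$, so that $w \subseteq \{0,\dots,\max w^-\}$. For $\ell>0$, each $\gamma < \omega_\ell$ carries a map $f_\gamma$ as in the statement for $\ell-1$. Let $w^- = \{\gamma\} \cup f_\gamma(w \setminus \{\gamma\})$, where $\gamma = \max w$. Then $w^-$ determines $\gamma$ and $f_\gamma(w \setminus \{\gamma\})$, which leaves finitely many possibilities for $w$.
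\end{proof}

\begin{lemma} \label{l:box}
Let $|P_j| = \aleph_j$ for $1 \leq j \leq d$, let $f: P_1 \times \dots \times P_d \to \omega$, and let $h: \omega \to \omega \setminus \{0\}$. There are $e<\omega$ and sets $S_j \subseteq P_j$ of size $h(e)$ such that $f$ is constantly $e$ on $S_1 \times \dots \times S_d$.
\end{lemma}

\begin{proof}
If $d=1$, some fiber of $f$ is infinite. If $d>1$, induction gives for each $\gamma \in P_d$ a tuple $(e,S_1,\dots,S_{d-1})$ which works for $f(\,\cdot\,,\gamma)$. There are only $\aleph_{d-1}$ such tuples, so one of them works for infinitely many $\gamma$. Let $S_d$ consist of $h(e)$ of these.
\end{proof}

\section{A measure on the index set} \label{s:measure}

Fix an infinite $\lambda$ and an ultrafilter $\uu$ on $\lambda$ as in Theorem \ref{t:kunen}. In the $\uu$-ultrapower of $(\lambda, [\lambda]^{<\aleph_0}, \in)$, the type $\{ \alpha \in x : \alpha<\lambda \}$ is realized. So there are finite sets $s_t \subseteq \lambda$, for $t<\lambda$, such that $\{ t : \alpha \in s_t \} \in \uu$ for every $\alpha<\lambda$.

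\begin{defn} \label{d:measure}
Let $\Omega_t$ be the finite set of functions $\mcp(s_t) \to \{0,1\}$, and let $m_t$ be the uniform probability measure on it. Let $I$ be the disjoint union of the $\Omega_t$, so that $|I| = \lambda$. For $X \subseteq I$ put
\[ m(X) = \lim_{t \to \uu} m_t(X \cap \Omega_t). \]
\end{defn}

This is a finitely additive probability measure defined on all subsets of $I$. A set is \emph{null} or \emph{positive} according as its measure is zero or not, and $X \subseteq^* Y$ means that $X \setminus Y$ is null. An ultrafilter on $I$ is \emph{positive} if all its members are.

\begin{obs} \label{o:positive}
A family of sets whose finite intersections are positive extends to a positive ultrafilter. Every positive ultrafilter is regular.
\end{obs}

\begin{proof}
Add all sets of measure one to the family and extend to an ultrafilter. The sets $Z_\alpha = \bigcup \{ \Omega_t : \alpha \in s_t \}$ have measure one and witness regularity.
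\end{proof}

Each $Z \subseteq \lambda$ gives a \emph{coin}, the set $\bigcup_t \{ g \in \Omega_t : g(Z \cap s_t) = 1 \}$. Finitely many distinct subsets of $\lambda$ have distinct traces on $s_t$ for $\uu$-most $t$. Hence there are $2^\lambda$ coins, and they are independent events of measure $1/2$. A \emph{cell} is obtained from a finite set of coins, its \emph{support}, by choosing each coin or its complement and intersecting. A cell with support of size $n$ has measure $2^{-n}$.

\begin{claim} \label{c:fresh}
Given fewer than $2^\lambda$ positive sets, there are $\lambda$ coins such that every cell supported on them meets each of the given sets in a positive set.
\end{claim}

\begin{proof}
For each given set $A$, take a maximal family of cells which have pairwise disjoint supports and meet $A$ in a null set. If $j$ of these have supports of size $n$, then $m(A) \leq (1-2^{-n})^j$. So the family has finitely many members for each $n$, and is countable. Discard the coins in its supports. By maximality, every cell on the other coins meets $A$ in a positive set. Altogether fewer than $2^\lambda$ coins are discarded.
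\end{proof}

Let $M$ be a structure in a countable language. For $a \in M^I$ and $i \in I$, we write $a[i]$ for the $i$-th coordinate. For a tuple $\bar{a}$ from $M^I$, let $[\vp(\bar{a})] = \{ i \in I : M \models \vp(\bar{a}[i]) \}$.

\begin{lemma} \label{l:compact}
For $\beta<\lambda$ let $X_\beta \subseteq I$, let $q_\beta \geq 0$ be real, and let $\bar{a}_\beta$ be a tuple from $M^I$. If every finite part of the system
\[ m\big(X_\beta \setminus [\vp_\beta(x,\bar{a}_\beta)]\big) \leq q_\beta \qquad (\beta<\lambda) \]
has a solution $x \in M^I$, then so does the whole system.
\end{lemma}

\begin{proof}
Let $N_t$ have the two sorts $M^{\Omega_t}$ and $\mcp(\Omega_t)$. For each formula $\vp$ and rational $q$, give it a relation $Q_{\vp,q}(X,x,\bar{y})$ which holds when
\[ m_t\big(\{ i \in X : M \models \neg\vp(x[i],\bar{y}[i]) \}\big) < q. \]
The elements of $\prod_t N_t/\uu$ are represented by the members of $M^I$ and of $\mcp(I)$. By \L o\'s's theorem, $x$ solves the $\beta$-th inequality if and only if $Q_{\vp_\beta,q}(X_\beta,x,\bar{a}_\beta)$ holds in the ultraproduct for all rational $q>q_\beta$. Thus the system is a partial type over at most $\lambda$ parameters, and Theorem \ref{t:kunen} realizes it.
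\end{proof}

\begin{cor} \label{c:inf}
Let $\mathcal{Y}$ be a family of at most $\lambda$ subsets of $I$. There is $N \subseteq I$ such that, for all $A \subseteq I$, we have $A \subseteq^* N$ if and only if $A \cap Y$ is null for every $Y \in \mathcal{Y}$.
\end{cor}

\begin{proof}
Let $q$ be the supremum of the measures of finite unions from $\mathcal{Y}$. Consider the conditions on $N$ that $m(I \setminus N) \leq q$ and that $m(Y \cap N) \leq 0$ for $Y \in \mathcal{Y}$. Any finitely many are met by the complement of a finite union. By Lemma \ref{l:compact}, with $M = \{0,1\}$ and $N = [x=1]$, some $N$ meets them all. If $A$ has null intersection with each $Y$, then so does $A \cup N$. Hence $m(A \cup N) \leq 1-q \leq m(N)$, that is, $A \subseteq^* N$. The other direction is clear.
\end{proof}

\begin{conv}
From now on $\lambda = \aleph_\ell$ with $1 \leq \ell < \omega$, and $I$, $m$ are as above.
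\end{conv}

\section{The condition for saturation} \label{s:sat}

In this section $r > \ell$ and $M$ is the countable model of $T_{\geq r}$. We write $R$ for whichever $R_k$ has the appropriate arity. For a formula $\vp = \vp(x,\bar{a})$ with parameters from $M^I$, let
\[ \sol(\vp) = [\exists x\, (\vp(x,\bar{a}) \wedge x \notin \bar{a})]. \]
The following lemma supplies a random vertex over $\lambda$ parameters.

\begin{lemma} \label{l:random}
Let $a_j \in M^I$ for $j<\lambda$, and let $\eff$ be a family of fewer than $2^\lambda$ subsets of $I$. There is $c \in M^I$ such that, for every $A \in \eff$ and every formula $\vp(x)$ with parameters among the $a_j$,
\[ m(A \cap \sol(\vp)) > 0 \implies m(A \cap [\vp(c)]) > 0. \]
\end{lemma}

\begin{proof}
Let $\mca$ be the Boolean algebra generated by $\eff$ and the sets $[\psi]$, where $\psi$ is a sentence with parameters among the $a_j$. Then $|\mca| < 2^\lambda$. For finite $u \subseteq \lambda$ write $\bar{a}_u = \langle a_j : j \in u \rangle$. Since the parameters may collide, we record where each one is new. By Corollary \ref{c:inf}, choose sets $N_j$ such that for all $A \subseteq I$,
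\begin{equation} \label{e:new}
A \subseteq^* N_j \iff A \cap [a_j = a_{j'}] \mbox{ is null for all } j'<j.
\end{equation}
Put $N_u = \bigcap_{j \in u} N_j$.

\br
\noindent\emph{Tossing and deleting.}
Let $V$ be the set of finite subsets of $\lambda$ of size at least $r$. By Claim \ref{c:fresh}, choose distinct coins $H_v$, for $v \in V$, all of whose cells meet every positive member of $\mca$ in a positive set. For finite $w \subseteq \lambda$ with $|w|>r$, let $E_w = [R(\bar{a}_w)]$. Such a $w$ has size at least $\ell+2$, so Lemma \ref{l:face} gives it a designated face $w^-$. For $v \in V$ define
\[ X_v = H_v \setminus \bigcup_{w \,:\, w^- = v} \Big( E_w \cap \bigcap_{v' \in \partial w} H_{v'} \Big). \]
A point of $E_w$ lying in $H_v$ for every $v \in \partial w$ has been deleted from $X_{w^-}$. Therefore
\begin{equation} \label{e:free}
E_w \cap \bigcap_{v \in \partial w} X_v = \emptyset.
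\end{equation}

\br
\noindent\emph{Choosing $c$.}
We claim that some $c \in M^I$ satisfies, for all $j<\lambda$ and $v \in V$,
\begin{equation} \label{e:c}
I \subseteq^* [c \neq a_j], \qquad N_v \cap X_v \subseteq^* [R(c,\bar{a}_v)], \qquad N_v \setminus X_v \subseteq^* [\neg R(c,\bar{a}_v)].
\end{equation}
By Lemma \ref{l:compact}, it is enough to fix a finite $u \subseteq \lambda$ and treat those $j \in u$ and $v \subseteq u$. By (\ref{e:new}), for all $i$ outside a null set the map $j \mapsto a_j[i]$ is injective on $u(i) = \{ j \in u : i \in N_j \}$. For such $i$, consider the images of the sets $v \in V$ with $v \subseteq u(i)$ and $i \in X_v$. An edge all of whose faces are among these would be the image of some $w \subseteq u(i)$, contradicting (\ref{e:free}). So they form an admissible family over $\{ a_j[i] : j \in u \}$. By (\ref{e:ext}) we may take $c[i]$ to be a vertex outside this set with that link. This proves the claim.

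\br
\noindent\emph{Checking $c$.}
Let $A \in \eff$ and suppose $A \cap \sol(\vp)$ is positive. Replace $A$ by this intersection. We shall shrink $A$ finitely many more times, always to a positive member of $\mca$.

Take each parameter $a_j$ of $\vp$ in turn, and let $j' \leq j$ be least such that $A \cap [a_j = a_{j'}]$ is positive. Replace $A$ by this set, and replace $a_j$ by $a_{j'}$ in $\vp$, which does not change the meaning of $\vp$ on the new $A$. By minimality and (\ref{e:new}), we now have $A \subseteq^* N_{j'}$. Thus we may assume that $\vp = \vp(x,\bar{a}_u)$ and $A \subseteq^* N_u$. By $\aleph_0$-categoricity, we may also assume that the type of $\bar{a}_u[i]$ is the same for all $i \in A$. Its coordinates are then distinct, so at each $i \in A$ we may identify $u$ with $\{ a_j[i] : j \in u \}$.

At one $i \in A$, choose a solution of $\vp$ outside $\bar{a}_u[i]$, and let $S \subseteq V \cap \mcp(u)$ be its link. Since the type of the parameters is constant on $A$, we have:
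\begin{enumerate}
\item[(a)] at every $i \in A$, each vertex outside $\bar{a}_u[i]$ with link $S$ satisfies $\vp$;
\item[(b)] if $\partial w \subseteq S$ then $A \cap E_w = \emptyset$.
\end{enumerate}
By Lemma \ref{l:face}, the set $u^+ = u \cup \bigcup \{ w : w^- \subseteq u \}$ is finite. Let $C$ be the cell
\[ C = \bigcap_{v \in S} H_v \;\cap \bigcap_{v \in V \setminus S,\ v \subseteq u^+} (I \setminus H_v). \]
By the choice of the coins, $A \cap C$ is positive.

Let $i \in A \cap C$, and let $v \in V$ with $v \subseteq u$. If $v \notin S$ then $i \notin H_v$, so $i \notin X_v$. If $v \in S$ then $i \in H_v$, and $i$ is not deleted. Indeed, if $w^- = v$ and $i \in H_{v'}$ for all $v' \in \partial w$, then $w \subseteq u^+$, so $\partial w \subseteq S$, so $i \notin E_w$ by (b). We conclude that $i \in X_v$ if and only if $v \in S$.

Since $A \subseteq^* N_u$, finitely many instances of (\ref{e:c}) now show that, for all $i \in A \cap C$ outside a null set, $c[i]$ lies outside $\bar{a}_u[i]$ and has link $S$. By (a), $A \cap C \subseteq^* [\vp(c)]$.
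\end{proof}

\begin{theorem} \label{t:sat}
If $r > \ell$, some positive ultrafilter on $I$ is good for $T_{\geq r}$.
\end{theorem}

\begin{proof}
Let $\langle p_\alpha : \alpha < 2^\lambda \rangle$ list all sets of at most $\lambda$ formulas $\vp(x)$ with parameters from $M^I$ which are closed under conjunction. We build an increasing chain of families $\eff_\alpha$ of positive sets, each closed under finite intersections, with $|\eff_\alpha| \leq \lambda + |\alpha| < 2^\lambda$. Begin with $\eff_0 = \{I\}$ and take unions at limits. At stage $\alpha$, ask whether
\begin{equation} \label{e:test}
A \cap \sol(\vp) \mbox{ is positive for all } A \in \eff_\alpha \mbox{ and } \vp \in p_\alpha.
\end{equation}
If not, let $\eff_{\alpha+1} = \eff_\alpha$. If so, apply Lemma \ref{l:random} to $\eff_\alpha$ and the parameters of $p_\alpha$ to get $c_\alpha$, and let
\[ \eff_{\alpha+1} = \eff_\alpha \cup \{ A \cap [\vp(c_\alpha)] : A \in \eff_\alpha,\ \vp \in p_\alpha \}. \]
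By Observation \ref{o:positive}, there is a positive ultrafilter $\de$ containing every $\eff_\alpha$.

Let $p$ be a complete $1$-type over at most $\lambda$ elements of $M^I/\de$. We may assume that $p$ contains $x \neq a$ for each of its parameters $a$, as otherwise it is realized. After choosing representatives for the parameters, $p$ is some $p_\alpha$. By \L o\'s's theorem, $\sol(\vp) \in \de$ for all $\vp \in p_\alpha$. Since $\de$ is positive and contains $\eff_\alpha$, condition (\ref{e:test}) holds. Hence $c_\alpha/\de$ realizes $p$.
\end{proof}

\section{The condition for non-saturation} \label{s:nonsat}

We now show that when $k<\ell$ no positive ultrafilter is good for $T_{k+1,k}$. A \emph{transversal} of a list of disjoint sets is a set consisting of one element from each. The counting rests on the fact that $k+1$ sets of size $n$ have $n^{k+1}$ transversals, while these have only $(k+1)n^k$ faces.

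\begin{claim} \label{c:count}
For each $k \geq 2$ and $\epsilon>0$ there is $n \geq 1$ with the following property. Let $W$ be the set of transversals of $k+1$ disjoint sets of size $n$, and let $\langle E_w : w \in W \rangle$ be independent events of measure $1/2$. Suppose sets $X_v \subseteq I$ are given such that $Y_w = \bigcap_{v \in \partial w} X_v$ is disjoint from $E_w$ for each $w \in W$. Then $m(Y_w) < \epsilon$ for some $w \in W$.
\end{claim}

\begin{proof}
The sets $X_v$ cut $I$ into at most $2^{(k+1)n^k}$ atoms, and each $Y_w$ is a union of atoms. An atom which lies in $Y_w$ for at least $\epsilon n^{k+1}/2$ values of $w$ avoids that many of the $E_w$, so it has measure at most $2^{-\epsilon n^{k+1}/2}$. Summing separately over these atoms and over the others,
\[ \frac{1}{n^{k+1}} \sum_{w \in W} m(Y_w) \;\leq\; 2^{(k+1)n^k - \epsilon n^{k+1}/2} + \frac{\epsilon}{2}. \]
For large $n$, the right side is less than $\epsilon$.
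\end{proof}

\begin{theorem} \label{t:nonsat}
If $2 \leq k < \ell$, no positive ultrafilter $\de$ on $I$ is good for $T_{k+1,k}$.
\end{theorem}

\begin{proof}
Let $P_1,\dots,P_{k+1}$ be disjoint sets with $|P_j| = \aleph_j$. Let $P$ be their union, so that $|P| \leq \lambda$, and let $W$ be their set of transversals. Assign distinct coins to the members of $W$. For $w \in W$, let $E_w$ be the coin assigned to $w$ or its complement, whichever is not in $\de$.

For each $i \in I$, consider the hypergraph on $P$ with edges $\{ w \in W : i \in E_w \}$. It has no clique: among $k+2$ vertices two lie in the same $P_j$, and a face containing both is not an edge. Embed it in a fixed $\lambda^+$-saturated $M \models T_{k+1,k}$, by a map $b \mapsto a_b[i]$. This defines $a_b \in M^I$ for $b \in P$. In $M^I/\de$ these elements are distinct and span no edge, because no $E_w$ is in $\de$. So by (\ref{e:ext}),
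\[ p(x) = \{ R_k(x,\bar{a}_v) : v \in [P]^k \} \]
is a partial type over at most $\lambda$ parameters.

Suppose $c/\de$ realizes $p$. Let $X_v = [R_k(c,\bar{a}_v)]$, and for $w \in W$ let $Y_w = \bigcap_{v \in \partial w} X_v$. Each $Y_w$ belongs to $\de$, so it is positive. It is disjoint from $E_w$, since at a common point $i$ the vertices $c[i]$ and $\bar{a}_w[i]$ would form a clique in $M$. Let $f(w)$ be the least $e<\omega$ with $m(Y_w) \geq 2^{-e}$, and let $h(e)$ be the number given by Claim \ref{c:count} for $\epsilon = 2^{-e}$. Lemma \ref{l:box} provides $e$ and sets $S_j \subseteq P_j$ of size $h(e)$ such that $m(Y_w) \geq 2^{-e}$ for all their transversals $w$. This contradicts Claim \ref{c:count}, so $p$ is omitted.
\end{proof}

\section{The descending chain} \label{s:chain}

\begin{theorem} \label{t:list}
For each $1 \leq \ell < \omega$ there is a regular ultrafilter $\de$ on $\aleph_\ell$ such that, for every $k \geq 2$:
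\begin{enumerate}
\item[(a)] if $k > \ell$, then $\de$ is good for both $T_{k+1,k}$ and $T_{\geq k}$;
\item[(b)] if $k < \ell$, then $\de$ is good for neither.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\de$ from Theorem \ref{t:sat} with $r = \ell+1$. It is regular by Observation \ref{o:positive}. Now apply Claim \ref{c:reduct} and Theorem \ref{t:nonsat}.
\end{proof}

To state the main theorem in full, we recall the classes which were known before \cite{MS1050}. The theories without the finite cover property form the least class $\mct_A$, the remaining stable theories form the next class $\mct_B$, and all unstable theories are strictly above both \cite[Chapter VI]{Sh:c}. The class $\mct_C$ of the random graph is least among the unstable classes \cite[5.3]{mm}. There is a maximum class $\mct_{\max}$ \cite{keisler}, which contains infinite linear orders \cite[Chapter VI]{Sh:c} and indeed all theories with $SOP_2$ \cite{MS998}.

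\begin{theorem} \label{t:seq}
For $n<\omega$ let $T^*_n = T_{\geq 2n+4}$, and let $\mct_n$ be its class in Keisler's order. Each $T^*_n$ is simple and unstable, of rank one, with trivial forking, and
\[ \mct_A \tlfn \mct_B \tlfn \mct_C \tlfn \cdots \tlfn \mct_{n+1} \tlfn \mct_n \tlfn \cdots \tlfn \mct_1 \tlfn \mct_0 \tlfn \mct_{\max}. \]
In particular, Keisler's order has infinitely many classes and is not well founded.
\end{theorem}

\begin{proof}
The properties of $T^*_n$ are given by Claims \ref{c:reduct} and \ref{c:simple}. For every $k \geq 2$ we have $T_{\geq k+2} \tlf T_{\geq k}$ by Claim \ref{c:reduct}, and Theorem \ref{t:list} with $\ell = k+1$ shows that the inequality is strict. Hence $\trg \tlf T^*_{n+1} \tlfn T^*_n$ for all $n$. Also $T^*_0 \tlfn T_{\geq 2}$, so $T^*_0$ is not maximal.
\end{proof}

\begin{rmk}
\emph{The chain in \cite{MS1050} consists of disjoint unions of the theories $T_{k+1,k}$. We superimposed them instead, which makes each $T^*_n$ $\aleph_0$-categorical and a reduct of its predecessor. Theorem \ref{t:list} recovers the separation of the individual $T_{k+1,k}$ proved in \cite[\S 6]{MS1050} on the cardinals $\aleph_\ell$. We have not treated its variant on $\aleph_{\alpha+\ell}$ for $\alpha>0$, nor Ulrich's separation of consecutive values of $k$ \cite{ulrich}. The main theorem requires neither.}
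\end{rmk}

\end{document}
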